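\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\KP}{\mathbf{KP}}
\newcommand{\KPl}{\mathbf{KPl}}
\newcommand{\KPi}{\mathbf{KPi}}
\newcommand{\KPM}{\mathbf{KPM}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\RS}{\mathbf{RS}_N(X)}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\low}{\mathrm{low}}
\newcommand{\Arg}{\mathrm{Arg}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Lim}{\mathrm{Lim}}
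\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Mh}{\mathrm{Mh}}
\newcommand{\din}{\mathrel{\dot{\in}}}
\newcommand{\ns}{\mathbin{\#}}

\begin{document}
\title{Classifying the provably total set functions of $\KPi$, $\KPM$ and first-order reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cook and Rathjen bounded the provably total set functions of Kripke-Platek set theory, $\KP$, by a relativised constructible hierarchy. Aguilera, Fern\'andez and Joosten extended this to the provably set-recursive functions of $\KPl$. We classify the provably set-recursive functions of $\KPi$, of $\KPM$, and of $\KP$ with $\Pi_N$-reflection for every $N\geq 3$. For each of these theories we construct notation systems, primitive recursive in an ordinal parameter $\theta$, with order types $\Psi_n(\theta)$. A set function is provably set-recursive if and only if it is primitive recursive in $\omega$ and some $\Psi_n$, and its value at $X$ then lies in a stage $L_{\Psi_n(\rank X)}(X)$ with $n$ independent of $X$. The main tool is a relativised ordinal analysis that treats all the theories at once.

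We also classify all provably total $\Sigma_1$-definable functions of these theories, and of $\KP$ with $\Pi_m$-Collection for every $m\geq1$. Here the bounds are given by iterated reflection on set-theoretic ordinals.
\end{abstract}

\section{Introduction}

Ordinal analysis can tell us how fast the provably total functions of a theory grow. The prototype is Kreisel's description of the provably recursive functions of Peano Arithmetic by recursions of length below $\varepsilon_0$ \cite{kreisel}. For a set theory one would like such a result for functions on the universe of sets. The appropriate yardstick is then the constructible hierarchy built over the argument.

\begin{definition}
For a set $X$ let $L_0(X):=TC(\{X\})$, let $L_{\alpha+1}(X)$ consist of the subsets of $L_\alpha(X)$ that are definable over it with parameters, and take unions at limits.
\end{definition}

The case of $\KP$ was settled by Cook and Rathjen \cite{CR}. An earlier bound of this kind is due to Avigad \cite{avigad}, and Jeon \cite{jeon} has recently given the analysis of $\KP$ a functorial form. We axiomatise $\KP$ as in \cite{CR}, so it has Infinity and Set Induction for all formulae, and equality abbreviates mutual inclusion. In the next statement $\psi_\theta$ is the Bachmann-Howard collapsing function relativised to the rank $\theta$ of $X$, and $\omega_n(\Omega+1)$ is a tower of $n$ omegas topped by $\Omega+1$.

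\begin{theorem}[{\cite[Theorem 6.2]{CR}}]
If $f$ is $\Sigma$ definable and provably total in $\KP$, then there is an $n$ such that $f(X)\in L_{\psi_\theta(\omega_n(\Omega+1))}(X)$ for all $X$. Each of these bounds is provably total in $\KP$.
\end{theorem}

Cook and Rathjen close by proposing $\KPi$ and $\KPM$ as the next cases \cite[Section 10]{CR}. These are the first two members of a natural sequence. We work in the pure language of set theory. The $\Delta_0$ formula $\Ad(z)$ says that $z$ is transitive and satisfies a fixed finite part of $\KP$ that characterises admissibility (cf.\ \cite{RA}).

\begin{definition}
For $N\geq1$ the theory $\R_N$ is $\KP$ together with
\[A(\vec p\,)\rightarrow\exists z\,(\Ad(z)\wedge\vec p\in z\wedge A^z(\vec p\,))\]
for all $A$ consisting of $N$ alternating quantifiers, the first universal, and a $\Delta_0$ matrix.
\end{definition}

Thus $\R_1$ is $\KPi$, $\R_2$ is $\KPM$, and for $N\geq3$ we have the theory of $\Pi_N$-reflection. All of them are contained in $\mathbf{ZF}$, which is our metatheory. They prove the totality of the function sending $X$ to the next admissible set, which has no effective bound. As observed in \cite{AFJ}, the classification problem therefore splits in two.

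\begin{definition}
A set function is \emph{provably total} in $\T$ if it has a $\Sigma_1$ definition $A(x,y)$ with $\T\vdash\forall x\exists!y\,A(x,y)$. It is \emph{provably set-recursive} in $\T$ if $A$ can be chosen so that $\T$ also proves $\forall z\,(\Ad(z)\rightarrow\forall x\in z\,\exists y\in z\,A^z(x,y))$.
\end{definition}

The name is justified by theorems of Van de Wiele \cite{vdw} and Slaman \cite{slaman}: the functions that are uniformly $\Sigma_1$ definable and total on all admissible sets are those that are set-recursive from $\omega$. For $\KP$ the two notions coincide. Aguilera, Fern\'andez and Joosten \cite{AFJ} classified the provably set-recursive functions of $\KPl$, a subtheory of $\KPi$. To our knowledge this is the strongest theory for which an explicit classification has been given.

Our main result, Theorem \ref{main}, gives such a classification for every $\R_N$. The provably set-recursive functions are exactly those primitive recursive in $\omega$ and one of the explicit ordinal functions $\Psi_n$. Each is bounded by some $L_{\Psi_n(\rank X)}(X)$, and these bounds are themselves provably set-recursive. Theorem \ref{main2} solves the other half of the problem, for all provably total functions. It covers $\Pi_m$-Collection as well.

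Unrelativised ordinal analyses of these theories are due to J\"ager and Pohlers \cite{JP} for $\KPi$, to Rathjen \cite{KPM,ref} for $\KPM$ and $\Pi_3$-reflection, and to Pohlers and Stegert \cite{PS} and Arai \cite{simple} for $\Pi_N$-reflection. We borrow several of their ideas. Derivations are controlled by operators in the sense of Buchholz \cite{buch}. Reflection rules are traded for rules of lower complexity as in \cite{ref,simple}, and our types play the part of the reflection configurations of \cite{PS}. The ordering of terms is modelled on Arai's ordinal diagrams \cite{diagrams}. The well ordering proof combines collapsing on recursively large ordinals \cite{reclarge} with a non-monotone enumeration of the terms, in the spirit of \cite{nonmono}. The notation system itself is designed for the present purpose. A term records its reflection properties by pointing to a smaller term, and this makes both halves of the analysis short and uniform in the parameter. For $\R_N$ with $N\geq3$, Theorem \ref{main2} is in essence Arai's conservation theorem \cite{conserv}, whose method we adapt to the remaining theories.

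Section 2 sets up the notation system. Section 3 introduces the infinitary system $\RS$ and removes cuts and reflection rules from it, and section 4 embeds $\R_N$. Section 5 contains the well ordering proof. The two classifications follow in sections 6 and 7. Standard facts about admissible sets and primitive recursive set functions may be found in \cite{barwise,JK}.

\section{A relativised ordinal notation system}

In sections 2--6 we fix $N\geq1$ and put $k_0:=\max(N,2)$. For a set $Y$, the expression $Y<t$ means that all members of $Y$ are below $t$.

Given a linear order $S$, let $\EE(S)$ be the usual system of Cantor normal forms to base $\omega$ whose $\varepsilon$-numbers are the elements of $S$ and a new largest one, $M$. Write $E(t)$ for the finite set of elements of $S$ from which $t$ is built. For $t<M$ and $s\in S$ we have $t<s$ if and only if $E(t)<s$. Addition, multiplication, $t\mapsto\omega^t$ and the natural sum $\#$ introduce no new elements of $S$, and $E(t\ns u)=E(t)\cup E(u)$. Let
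\[e_0:=M+1,\qquad e_{n+1}:=\omega^{e_n}.\]

Our set $S$ will consist of constants and of \emph{nodes} $\vartheta_\sigma(\gamma,\rho)$. One should think of such a node as an ordinal below $\sigma$ that is closed under collapses with arguments below $\gamma$ and has the reflection properties of $\rho$. Reflection properties are recorded by finite sets of \emph{families}. A family of degree $j\geq2$ stands for the property of being $\Pi_j$-reflecting on the ordinals of type $\tp(\rho)$, for each of its targets $\rho$. A family of degree $1$ is a mere label.

\begin{definition}\label{ot}
Fix an ordinal $\theta$ and $n<\omega$. The set $S$ consists of constants $c_\xi$ for $\xi\leq\theta$ and of nodes $\vartheta_\sigma(\gamma,\rho)$ with $\sigma,\gamma,\rho\in\EE(S)$. It is defined simultaneously with the following notions. We put $OT_n(\theta):=\EE(S)$.
\begin{description}
\item[i)] The node $\vartheta_\sigma(\gamma,\rho)$ is a \emph{child} of its \emph{parent} $\sigma$, and has \emph{argument} $\gamma$. The nodes thus form a tree with root $M$. The \emph{path} of a node $\tau$ consists of $\tau$, its parent, and so on, excluding $M$. We say that $\tau$ \emph{descends} from each member of its path. An \emph{elder sibling} of $\vartheta_\sigma(\gamma,\rho)$ is a node $\vartheta_\sigma(\gamma',\rho')$ with $(\gamma',\rho')$ lexicographically below $(\gamma,\rho)$.

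\item[ii)] Let $\rho_0:=0$ if $N=1$ and $\rho_0:=1$ otherwise. The families are as follows.
\begin{center}
\begin{tabular}{lll}
family & degree & targets\\ \hline
$\mathsf M$ & $k_0$ & $\rho_0$\\
$\mathsf A$ & $2$ & $0$\\
$[\tau]$, for $\tau$ a child of $\sigma$ & $\deg\sigma-1$ & $0$ and the elder siblings of $\tau$
\end{tabular}
\end{center}
The \emph{types} are $\tp(0):=\emptyset$, $\tp(1):=\{\mathsf A\}$, $\tp(M):=\{\mathsf M\}$ and
\[\tp(\tau):=\{[\tau]\}\cup\low(\sigma)\cup\tp(\rho)\quad\text{for }\tau=\vartheta_\sigma(\gamma,\rho).\]
Here $\deg\sigma$ is the largest degree of a family in $\tp(\sigma)$, and $\low(\sigma)$ consists of the families in $\tp(\sigma)$ of smaller degree.

\item[iii)] Let $\pi$ be $M$ or a node. For $t\notin S$, the sets $K_\pi(t)$ and $\Arg_\pi(t)$ are the unions of the corresponding sets for the members of $E(t)$. If $t\in S$ is a constant or is below $\pi$, then $K_\pi(t):=\{t\}$ and $\Arg_\pi(t):=\emptyset$. If $t=\vartheta_\sigma(\gamma,\rho)\geq\pi$, then
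\begin{align*}
K_\pi(t)&:=K_\pi(\sigma)\cup K_\pi(\gamma)\cup K_\pi(\rho),\\
\Arg_\pi(t)&:=\{\gamma\}\cup\Arg_\pi(\sigma)\cup\Arg_\pi(\gamma)\cup\Arg_\pi(\rho).
\end{align*}
The \emph{coefficients} of $M$, of constants and of nodes are given by $K(M):=K(c_\xi):=\emptyset$ and
\[K(\vartheta_\sigma(\gamma,\rho)):=K(\sigma)\cup K_\sigma(\gamma)\cup E(\rho).\]

\item[iv)] The expression $\vartheta_\sigma(\gamma,\rho)$ is a node if and only if $\gamma<e_n$ and one of the following holds.
\begin{itemize}
\item $\sigma=M$, and $\rho=1$ if $\gamma<M$, while $\rho=\rho_0$ if $\gamma\geq M$.
\item $\sigma$ is a node with $\deg\sigma\geq2$, $\rho<\sigma$ is a target of a family in $\tp(\sigma)$ of degree $\deg\sigma$, and $\Arg_\sigma(\gamma)<\gamma$.
\end{itemize}

\item[v)] The \emph{precedence} $\lhd$ orders the constants by their indices and puts them before all nodes. For distinct nodes, $s\lhd t$ holds if $s$ descends from $t$, or descends from an elder sibling of a member of the path of $t$. The order on $S$ is
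\[s<t\quad:\Longleftrightarrow\quad s\leq r\text{ for some }r\in K(t),\ \text{ or }\ s\lhd t\text{ and }K(s)<t.\]
\end{description}
\end{definition}

We say that an element of $S$ is \emph{met} in the computation of $K_\pi(t)$ if the recursion in iii) arrives at it.

\begin{lemma}\label{order}
\begin{description}
\item[i)] $OT_n(\theta)$ is a linear order, and the whole structure is primitive recursive in $\theta$ and $\omega$.
\item[ii)] $K(t)<t$ for $t\in S$. Constants are below nodes, and each node is below its parent.
\item[iii)] If $s=\vartheta_\sigma(\gamma,\rho)$ and $\pi\leq\sigma$, then every member of $K(s)$ is met in the computation of $K_\pi(\sigma)$, $K_\pi(\gamma)$ or $K_\pi(\rho)$.
\end{description}
\end{lemma}
\begin{proof}
We build $S$ in stages, starting with the set $S^0$ of constants. Given the linear order $S^j$, let $S^{j+1}$ consist of the constants and all nodes that can be formed from terms in $\EE(S^j)$. Clauses i)--iv) of the definition involve only comparisons in $\EE(S^j)$. The relation $\lhd$ is linear on $S^{j+1}$, since on the nodes it is the Kleene-Brouwer order of a tree.

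Associate with $t$ the finite tree whose root is labelled $t$ and whose immediate subtrees are those associated with the members of $K(t)$. Then clause v) is the recursive path ordering of these trees. For a linear precedence that ordering is linear and puts each tree above its proper subtrees \cite{dersh}. It extends the order of $S^j$, which obeys the same recursion. Each stage is obtained primitive recursively from the previous one, so i) follows.

A constant has no coefficients and precedes every node. A child $\tau$ of a node $\sigma$ satisfies $\tau\lhd\sigma$ and $K(\tau)<\sigma$. This gives ii). For iii) use induction along the path of $s$, noting that the computation of $K_\pi$ passes through every node $\geq\sigma$ that it meets.
\end{proof}

\begin{lemma}\label{types}
\begin{description}
\item[i)] If $\tau$ is a node and $[\sigma]\in\tp(\tau)$, then $\sigma$ is on the path of $\tau$ or is an elder sibling of a member of that path.
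\item[ii)] Put $\sigma_1:=\vartheta_M(0,1)$, and $\sigma_{i+1}:=\vartheta_{\sigma_i}(0,0)$ as long as $\deg\sigma_i\geq3$. This sequence ends in a node $\Omega$ of degree $2$, which is the least node of degree $\geq2$.
\end{description}
\end{lemma}
\begin{proof}
i) Use induction on the build-up of $\tau=\vartheta_\pi(\gamma,\rho)$. The families in $\low(\pi)$ are covered by the hypothesis for $\pi$. If $\rho$ is a node, the same hypothesis shows that it is an elder sibling of a member of the path of $\pi$. The rest of the path of $\rho$ lies on the path of $\pi$, so the hypothesis for $\rho$ covers $\tp(\rho)$.

ii) We have $\tp(\sigma_i)=\{[\sigma_i],\mathsf A\}$, where $[\sigma_i]$ has degree $k_0-i$, so the sequence ends as claimed. No $\sigma_i$ has coefficients or elder siblings. Hence every node that does not descend from $\Omega$ is above it. The only target of a family in $\tp(\Omega)$ is $0$, so the children of $\Omega$ have degree $1$ and have no children themselves.
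\end{proof}

\begin{definition}
Let $\Theta$ be a finite set of terms below $M$. Put $\HH_\gamma(\Theta):=\EE(Y)$, where $Y$ is the least subset of $S$ that contains the constants, includes $E(t)$ for each $t\in\Theta$, and contains every node $\vartheta_\sigma(\xi,\rho)$ with $\sigma,\xi,\rho\in\EE(Y)$ and $\xi<\gamma$.
\end{definition}

\begin{lemma}\label{closure}
Let $\pi$ be $M$ or a node, let $\Theta<\pi$ and let $t\in\HH_\gamma(\Theta)$.
\begin{description}
\item[i)] $\Arg_\pi(t)<\gamma$.
\item[ii)] Suppose that $\tau$ descends from a child of $\pi$ with argument $\geq\gamma$, and that $\Theta<\tau$. Then $K_\pi(t)<\tau$. In particular $t<\pi$ implies $t<\tau$.
\end{description}
\end{lemma}
\begin{proof}
Both parts are proved by induction on the generation of $Y$, and i) is immediate. For ii) consider $s=\vartheta_\sigma(\xi,\rho)$ with $\xi<\gamma$, and assume that $K_\pi(\sigma)$, $K_\pi(\xi)$ and $K_\pi(\rho)$ are below $\tau$. If $s\geq\pi$ we are done. So let $s<\pi$. We must show $s<\tau$.

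\smallskip\noindent Case 1. If $\sigma<\pi$, then $s<\sigma<\tau$.

\smallskip\noindent Case 2. If $\sigma>\pi$ and $\pi\lhd s$, then $s<\pi$ means that $s\leq r$ for some $r\in K(\pi)$. Since $K(\pi)\subseteq K(\tau)$, we get $s<\tau$.

\smallskip\noindent Case 3. Otherwise $\sigma=\pi$, or $\sigma>\pi$ and $s\lhd\pi$. In the first event $s$ is an elder sibling of a member of the path of $\tau$. In the second $s$ does not descend from $\pi$, since its parent is above $\pi$, so it descends from an elder sibling of a member of the path of $\pi$. Either way $s\lhd\tau$. The members of $K(s)$ are below $\pi$, so by Lemma \ref{order}iii) they lie in $K_\pi(\sigma)\cup K_\pi(\xi)\cup K_\pi(\rho)$. Hence $K(s)<\tau$ and $s<\tau$.
\end{proof}

\section{The proof theory of $\RS$}

Fix a set $X$ of rank $\theta$ and a number $n$. We assume that $OT_n(\theta)$ is well ordered. This is proved in section 5, independently of sections 3 and 4. The terms of $OT_n(\theta)$ below $M$ are called \emph{levels}.

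\subsection{The infinitary system}

\begin{definition}
The \emph{set terms} $t$ and their levels $|t|$ are generated as follows. For $u\in TC(\{X\})$ there is a set term $\bar u$ of level $c_{\rank(u)}$. For each level $\alpha>c_\theta$ there are set terms $\LL_\alpha$ and $[\alpha,A,\vec s\,]$ of level $\alpha$, where $A(x,\vec y\,)$ is a formula of set theory and $\vec s$ are set terms of level below $\alpha$. We write $\kk(t)$ for the set of levels of $t$ and its subterms.
\end{definition}

Let $\mathcal L$ be the first-order language with binary predicates $\in$, $\din$, $\prec$ and unary predicates $\Lim$, $\Reg$. Its formulae are in negation normal form and may contain bounded quantifiers $Qx\prec y$. A \emph{sentence} of $\RS$ arises from an $\mathcal L$-formula by substituting set terms for the free variables and giving each unbounded quantifier a \emph{bound} $\alpha\leq M$, written $Qx^{<\alpha}$. The default bound is $M$, and $Qx\prec t$ is identified with $Qx^{<|t|}$. The set $\kk(A)$ consists of the bounds in $A$ and the members of $\kk(t)$ for the set terms $t$ in $A$.

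For a formula $A$ of set theory, $A^*$ results from replacing $\forall x\in y\,(\ldots)$ by $\forall x\prec y\,(x\din y\rightarrow\ldots)$, and dually for $\exists$. In $A^{*\alpha}$ the unbounded quantifiers are moreover given the bound $\alpha$, and in $A^{*z}$ they are restricted by $\prec z$. In $\mathcal L$ we write $x=y$ for $(x=y)^*$.

\begin{definition}
Each sentence $A$ is assigned a disjunction $\bigvee_{i\in J}A_i$ or a conjunction $\bigwedge_{i\in J}A_i$ of \emph{constituents}, and $\neg A$ is assigned the dual. We put
\[A_0\vee A_1\simeq\bigvee_{i<2}A_i,\qquad\exists x^{<\alpha}B(x)\simeq\bigvee_{|r|<\alpha}B(r),\qquad s\in t\simeq\bigvee_{|r|<|t|}(r\din t\wedge r=s).\]
If $|r|<\alpha$, then $r\din[\alpha,A,\vec s\,]$ is a disjunction with the single constituent $A^{*\alpha}(r,\vec s\,)$. All other atomic sentences are \emph{decided}: they are empty conjunctions if listed below, and empty disjunctions otherwise.
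\begin{itemize}
\item $r\din\LL_\alpha$ with $|r|<\alpha$, and $\bar v\din\bar u$ with $v\in u$.
\item $s\prec t$ with $|s|<|t|$.
\item $\Lim(\LL_\alpha)$ with $\alpha$ a limit, and $\Reg(\LL_\kappa)$ with $\kappa$ a node of degree $\geq2$.
\end{itemize}
For an index $i$ that is not a set term let $\kk(i):=\emptyset$.
\end{definition}

The \emph{height} $h(A)$ is the maximum of the bounds in $A$ and of $|t|+1$ for the set terms $t$ in its literals. We always have $h(A_i)\leq h(A)$, $\kk(i)<h(A)$ and $\kk(A_i)\subseteq\kk(A)\cup\kk(i)$.

Consider chains of sentences that start with $A$, pass at each step to a constituent, and keep the height $h(A)$. Their length is bounded in terms of the number of connectives and quantifiers in $A$. Indeed, steps at connectives and quantifiers shorten the sentence, and a step at $\din$ lowers the height. From $s\in t$, the next $\in$-literals are of the form $x\in r$ with $|x|<|s|$ and $|r|<|t|$, or $x\in s$ with $|x|<|t|$. After two such rounds the height has dropped. Let $\ell(A)\geq1$ be the largest number of sentences in such a chain, and put
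\[\rk(A):=\omega\cdot h(A)+\ell(A).\]
Then $\rk(A_i)<\rk(A)=\rk(\neg A)$ and $\rk(A)\in\HH_\gamma(\kk(A)\setminus\{M\})$. If $\pi$ is $M$ or a node, the conditions $\rk(A)\leq\pi$, $\rk(A)<\pi$ and $h(A)<\pi$ are equivalent. From now on we omit $M$ from $\kk(A)$.

For such $\pi$, the class $\Sigma_0(\pi)=\Pi_0(\pi)$ consists of the sentences of height below $\pi$. The class $\Sigma_{j+1}(\pi)$ consists of $\Pi_j(\pi)$ and the sentences $\exists x^{<\pi}B(x)$ with all constituents in $\Pi_j(\pi)$. The class $\Pi_{j+1}(\pi)$ is defined dually. These classes increase with $j$ and are closed under constituents. For $A$ in one of them, $A^{(\tau)}$ results from replacing the bound $\pi$ by $\tau$.

\begin{definition}
Let $\Theta$ be a finite set of levels and $\Gamma$ a finite set of sentences. The relation $\Theta\vdash^a_{\gamma,\mu}\Gamma$ is defined by recursion on $a$. It holds if $\{a\}\cup\kk(\Gamma)\subseteq\HH_\gamma(\Theta)$ and one of the following clauses applies. The subscripts are the same in all premises, and $a_0,a_i<a$.
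\begin{description}
\item[$(\bigvee)$] Some $A\simeq\bigvee_{i\in J}A_i$ is in $\Gamma$, and $\Theta\vdash^{a_0}\Gamma,A_i$ for some $i\in J$ with $\kk(i)\subseteq\HH_\gamma(\Theta)$.
\item[$(\bigwedge)$] Some $A\simeq\bigwedge_{i\in J}A_i$ is in $\Gamma$, and $\Theta\cup\kk(i)\vdash^{a_i}\Gamma,A_i$ for all $i\in J$.
\item[(Cut)] $\Theta\vdash^{a_0}\Gamma,C$ and $\Theta\vdash^{a_0}\Gamma,\neg C$, where $\rk(C)<\mu$.
\item[(Ref)] There are $\pi<\mu$, which is $M$ or a node, a family $F\in\tp(\pi)$ of degree $j\geq2$, a target $\rho<\pi$ of $F$, a level $\beta<\pi$ and a finite $\Delta\subseteq\Pi_j(\pi)$ such that $\pi,\rho,\beta,a_0\in\HH_\gamma(\Theta)$, all members of $\kk(\Delta)$ below $\pi$ are $\leq\beta$, and
\begin{align*}
\Theta&\vdash^{a_0}\Gamma,A&&\text{for all }A\in\Delta,\\
\Theta\cup\{\sigma\}&\vdash^{a_0}\Gamma,\neg\Delta^{(\sigma)}&&\text{for all nodes $\sigma$ with $\beta<\sigma<\pi$ and $\tp(\sigma)\supseteq\tp(\rho)$.}
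\end{align*}
\end{description}
Here $\neg\Delta^{(\sigma)}:=\{\neg A^{(\sigma)}:A\in\Delta\}$. We call $a$ the \emph{label} and $\gamma$ the \emph{index} of the derivation, and say that (Ref) is applied \emph{at} $\pi$.
\end{definition}

Note that $\mu$ restricts both cuts and reflections, and that (Ref) has no principal formula.

\subsection{Cut elimination and collapsing}

\begin{lemma}\label{basic}
\begin{description}
\item[i)] In $\Theta\vdash^a_{\gamma,\mu}\Gamma$ we may increase $\Theta$, $\gamma$ and $\mu$. We may increase $a$ and $\Gamma$ as long as $\{a\}\cup\kk(\Gamma)\subseteq\HH_\gamma(\Theta)$. We may replace $\Theta$ by $\Theta'$ if $\Theta\subseteq\HH_\gamma(\Theta')$.
\item[ii)] $\kk(A)\vdash^{2\cdot\rk(A)}_{\gamma,0}A,\neg A$.
\item[iii)] If $A\simeq\bigwedge_{i\in J}A_i$ and $\Theta\vdash^a_{\gamma,\mu}\Gamma,A$, then $\Theta\cup\kk(i)\vdash^a_{\gamma,\mu}\Gamma,A_i$ for all $i\in J$.
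\item[iv)] If $C\simeq\bigvee_{i\in J}C_i$, $\rk(C)\leq\mu$, $\Theta\vdash^a_{\gamma,\mu}\Gamma,\neg C$ and $\Theta\vdash^b_{\gamma,\mu}\Gamma,C$, then $\Theta\vdash^{a+b}_{\gamma,\mu}\Gamma$.
\item[v)] If $\Theta\vdash^a_{\gamma,\mu+1}\Gamma$ and $\mu$ is neither $M$ nor a node, then $\Theta\vdash^{\omega^a}_{\gamma,\mu}\Gamma$.
\end{description}
\end{lemma}
\begin{proof}
Parts i) and iii) are immediate by induction on $a$. For ii) use induction on the rank, applying $(\bigvee)$ and then $(\bigwedge)$ to the sequents $A_i,\neg A_i$.

For iv) use induction on $b$. If $C$ is not principal in the last inference, apply the hypothesis to the premises and repeat the inference. Otherwise the premise is $\Theta\vdash^{b_0}\Gamma,C,C_i$ with $\kk(i)\subseteq\HH_\gamma(\Theta)$. The hypothesis gives $\Theta\vdash^{a+b_0}\Gamma,C_i$, while iii) and i) give $\Theta\vdash^{a+b_0}\Gamma,\neg C_i$. Now cut on $C_i$.

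Part v) follows by induction on $a$, using iv) for cuts of rank $\mu$.
\end{proof}

We use part i) without mention, and call the sequents in ii) \emph{tautologies}. The next lemma removes the reflection rules at $\pi$ in favour of rules at a smaller node. Let $\MM_\pi(\xi)$ be the set of nodes $\tau$ such that $\tp(\tau)$ includes $\low(\pi)$ and contains $[\sigma]$ for some child $\sigma$ of $\pi$ with argument $\geq\xi$. By Lemma \ref{types}i), such a $\tau$ descends from a child of $\pi$ with argument $\geq\xi$.

\begin{lemma}[Stepping down]\label{step}
Let $\pi$ be $M$ or a node, with $k:=\deg\pi\geq2$, and let $\Gamma\subseteq\Sigma_{k-1}(\pi)$. Suppose that $\gamma\geq M$, that $\gamma,\pi\in\HH_\gamma(\Theta)$, and that $\hat a:=\gamma\ns\omega^{M+a}<e_n$. If $\Theta\vdash^a_{\gamma,\pi+1}\Gamma$, then
\[\Theta\cup\{\tau\}\vdash^{\tau+\omega\cdot(a+1)}_{\hat a,\,\tau+1}\Gamma^{(\tau)}\qquad\text{for all $\tau\in\MM_\pi(\hat a)$ with $\Theta<\tau$.}\]
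\end{lemma}
\begin{proof}
We use induction on $a$, for all $\Theta$, $\Gamma$ and $\tau$. Note that $\MM_\pi(\hat a)\subseteq\MM_\pi(\hat a_0)$ for $a_0<a$. By Lemma \ref{closure}ii),
\begin{equation}\label{below}
\text{every member of $\HH_{\hat a}(\Theta)$ below $\pi$ is below $\tau$.}
\end{equation}
We distinguish cases according to the last inference.

\smallskip\noindent Case 1. It is $(\bigvee)$ or $(\bigwedge)$, with principal formula $A$. For $(\bigvee)$, the chosen $i$ has $\kk(i)<\tau$ by (\ref{below}), so it indexes a constituent of $A^{(\tau)}$. For $(\bigwedge)$, keep only the premises whose $i$ indexes a constituent of $A^{(\tau)}$. These have $\kk(i)<\tau$, because $h(A^{(\tau)})\leq\tau$ by (\ref{below}). Apply the induction hypothesis and repeat the inference.

\smallskip\noindent Case 2. It is a cut, or (Ref) at some $\pi'<\pi$. Then the cut rank, or $\pi'$, is below $\pi$ and hence below $\tau$. The new sentences in the premises are in $\Sigma_0(\pi)$, and the new parameters are below $\tau$. Again apply the hypothesis and repeat the inference.

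\smallskip\noindent Case 3. It is (Ref) at $\pi$, with data $F,j,\rho,\beta,\Delta,a_0$. All derivations in this case have the subscripts $\hat a,\tau+1$. Put $b:=\tau+\omega\cdot(a_0+1)$. For $A\in\Delta$ and $\sigma\in\MM_\pi(\hat a_0)$ with $\Theta<\sigma\leq\tau$ we have
\begin{equation}\label{left}
\Theta\cup\{\sigma,\tau\}\vdash^{b+1}\Gamma^{(\sigma)},A^{(\sigma)}.
\end{equation}
If $A\in\Sigma_{k-1}(\pi)$, this follows from the hypothesis. Otherwise $A$ is $\forall x^{<\pi}B(x)$ with constituents in $\Sigma_{k-1}(\pi)$. Then invert by Lemma \ref{basic}iii), apply the hypothesis to $\Gamma,B(r)$ for each $r$ with $|r|<\sigma$, and use $(\bigwedge)$. From the remaining premises, the hypothesis gives
\begin{equation}\label{right}
\Theta\cup\{\sigma,\tau\}\vdash^{b}\Gamma^{(\tau)},\neg\Delta^{(\sigma)}\qquad\text{if $\beta<\sigma<\tau$ and $\tp(\sigma)\supseteq\tp(\rho)$.}
\end{equation}

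\noindent 3.1 Suppose $j<k$. Then $F\in\low(\pi)\subseteq\tp(\tau)$, and $\rho,\beta<\tau$ by (\ref{below}). Apply (Ref) at $\tau$ to $\Delta^{(\tau)}$, with the premises (\ref{right}) and (\ref{left}) for $\sigma=\tau$.

\smallskip\noindent 3.2 Suppose $j=k$. Let $\beta'$ be the maximum of $\beta$, the members of $\Theta$, and the members of $\kk(\Gamma)$ below $\pi$. Put
\[\rho':=\vartheta_\pi(\hat a_0\ns\beta',\rho).\]
Its argument lies in $\HH_\gamma(\Theta)$, is at least $\gamma$, and is below $\hat a$. So $\rho'$ is a node by Lemma \ref{closure}i), and $\rho'\in\HH_{\hat a}(\Theta)$. We have $E(\beta')\subseteq K(\rho')$, so $\beta'<\rho'$, and $\rho'<\tau$ by (\ref{below}).

Let $\sigma$ be any node with $\beta'<\sigma<\tau$ and $\tp(\sigma)\supseteq\tp(\rho')$. Then $\sigma\in\MM_\pi(\hat a_0)$ and $\tp(\sigma)\supseteq\tp(\rho)$, so both (\ref{left}) and (\ref{right}) apply. Cutting on the sentences in $\Delta^{(\sigma)}$, whose ranks are below $\tau$, we obtain
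\begin{equation}\label{both}
\Theta\cup\{\sigma,\tau\}\vdash^{b+|\Delta|+1}\Gamma^{(\tau)},\Gamma^{(\sigma)}.
\end{equation}

If $k\geq3$, take a family $[\sigma_0]\in\tp(\tau)$ where $\sigma_0$ is a child of $\pi$ with argument $\geq\hat a$. This family has degree $k-1$, and $\rho'$ is one of its targets. Apply (Ref) at $\tau$ with the data $[\sigma_0]$, $\rho'$, $\beta'$ and the set $\neg\Gamma^{(\tau)}\subseteq\Pi_{k-1}(\tau)$. The premises of the first kind are tautologies, with labels below $\tau+\omega\leq b$. Those of the second kind are (\ref{both}).

If $k=2$, use (\ref{both}) with $\sigma:=\rho'$, which can be dropped from the parameters. For each $C=\exists x^{<\pi}B(x)$ in $\Gamma$, the sequent $\neg C^{(\sigma)},C^{(\tau)}$ follows from tautologies by $(\bigvee)$ and $(\bigwedge)$, with a label below $\tau$. Finitely many cuts of rank below $\tau$ now yield $\Gamma^{(\tau)}$.

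\smallskip In each case the final label is below $b+\omega\leq\tau+\omega\cdot(a+1)$.
\end{proof}

\begin{cor}\label{stepcor}
Under the hypotheses of Lemma \ref{step}, suppose that $\Theta<\pi$ and $\xi:=\hat a\ns M<e_n$. Then there is a node $\tau<\pi$ in $\HH_\xi(\Theta)$ with $\Theta\vdash^{\tau+\omega\cdot(a+1)}_{\xi,\,\tau+1}\Gamma^{(\tau)}$.
\end{cor}
\begin{proof}
Take $\tau:=\vartheta_\pi(\hat a\ns\max(\Theta\cup\{0\}),\rho)$, with $\rho:=\rho_0$ if $\pi=M$ and $\rho:=0$ otherwise. This is a node by Lemma \ref{closure}i), it lies in $\MM_\pi(\hat a)$, and $\Theta<\tau$.
\end{proof}

\begin{theorem}[Collapsing]\label{collapse}
Suppose $\Theta\vdash^a_{\gamma,\mu}\Gamma$, where $\gamma\geq M$, $0<\mu<M$, $\nu<M$ and $\gamma,\mu,\nu\in\HH_\gamma(\Theta)$. Suppose also that $\Theta<\nu$ and that all sentences in $\Gamma$ have height below $\nu$. Put $\tilde a:=\gamma\ns\omega^{M\cdot\mu+a}$ and assume $\tilde a\ns M<e_n$. Then
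\[\Theta\vdash^{b}_{\tilde a\ns M,\,\nu}\Gamma\qquad\text{where }b:=\vartheta_M(\tilde a\ns\nu,\rho_0).\]
\end{theorem}
\begin{proof}
We use main induction on $\mu$ and side induction on $a$, for all $\Theta$, $\gamma$, $\nu$ and $\Gamma$. We have $\nu<b\in\HH_{\tilde a\ns M}(\Theta)$. By Lemma \ref{closure}ii),
\begin{equation}\label{label}
\text{if $\Theta'<\nu$, then every level in $\HH_{\tilde a}(\Theta')$ is below $b$.}
\end{equation}
Note also that $\tilde a_0\ns\omega^{M\cdot\mu}<\tilde a$, and hence $\tilde a_0\ns M<\tilde a$, whenever $a_0<a$.

\smallskip\noindent Case 1. The last inference is $(\bigvee)$, $(\bigwedge)$, a cut of rank below $\nu$, or (Ref) at some $\pi<\nu$. All parameters and heights in the premises are below $\nu$, so the side hypothesis applies with the same $\nu$. The resulting labels are below $b$ by (\ref{label}), and we repeat the inference.

\smallskip\noindent Case 2. It is a cut on $C$ with $\nu\leq\mu':=\rk(C)<\mu$. Apply the side hypothesis to both premises with $\mu'$ in place of $\nu$. This gives derivations of $\Gamma,C$ and $\Gamma,\neg C$ with index $\xi:=\tilde a_0\ns M$ and a label $b_0<M$. By Lemma \ref{basic}iv) we get $\Theta\vdash^{b_0+b_0}_{\xi,\mu'}\Gamma$.

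\smallskip\noindent Case 3. It is (Ref) at $\pi$ with $\nu\leq\pi<\mu$. Apply the side hypothesis to all premises with $\pi+1$ in place of $\nu$. The resulting label $b_0<M$ is the same for all of them. Repeating the inference gives $\Theta\vdash^{b_0+1}_{\tilde a_0\ns M,\,\pi+1}\Gamma$. Since $\Gamma\subseteq\Sigma_0(\pi)$, Corollary \ref{stepcor} yields a node $\tau<\pi$ with
\[\Theta\vdash^{\tau+\omega\cdot(b_0+2)}_{\xi,\,\mu'}\Gamma,\qquad\text{where $\mu':=\tau+1$ and $\xi:=\tilde a_0\ns M\ns\omega^{M+b_0+1}\ns M$.}\]

In Cases 2 and 3 we have thus reached $\Theta\vdash^{b_1}_{\xi,\mu'}\Gamma$ with $b_1<M$, $0<\mu'<\mu$ and $\xi,\mu'\in\HH_\xi(\Theta)$. Since $\mu\geq2$ and $M\cdot\mu'+b_1<M\cdot\mu$, we have
\[\xi\ns\omega^{M\cdot\mu'+b_1}\ns M<\tilde a_0\ns\omega^{M\cdot\mu}<\tilde a.\]
The main hypothesis therefore gives $\Theta\vdash^{b_2}_{\tilde a,\nu}\Gamma$ for a level $b_2$, and $b_2<b$ by (\ref{label}).
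\end{proof}

\section{Embedding $\R_N$ into $\RS$}

The axioms of $\R_N$ will be verified in ordinary first-order logic from a short list of $\mathcal L$-formulae. Call an $\mathcal L$-formula $B(\vec x\,)$ \emph{derivable} if there is an $m<\omega$, independent of $X$ and $n$, such that
\[\kk(\vec s\,)\vdash^{\omega^{M+m}}_{M,\,M+m}B(\vec s\,)\qquad\text{for all set terms }\vec s.\]

\begin{lemma}\label{logic}
Every first-order consequence of the universal closures of derivable formulae is derivable.
\end{lemma}
\begin{proof}
Extend the notion to sequents and use induction on a finite derivation in a Tait calculus. Logical axioms become tautologies. The rules for connectives and unbounded quantifiers become $(\bigvee)$ and $(\bigwedge)$, where $\bar X$ is substituted for any variable that is neither an eigenvariable nor free in the conclusion. The instances of a cut formula have rank below $M+m$ for a fixed $m$. The rules for bounded quantifiers need one extra cut, with the sequent $\neg(r\prec t\wedge B(r)),\exists x^{<|t|}B(x)$ or, for $|r|<|t|$, with the sequent $r\prec t\wedge\neg B(r),B(r)$. These follow at once from tautologies and decided literals.
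\end{proof}

\begin{lemma}\label{axioms}
The following formulae are derivable. The classes $\Pi_j$ are taken with single alternating quantifiers.
\begin{description}
\item[(E1)] $x\din y\rightarrow x\prec y$; the transitivity of $\prec$; $\Reg(z)\rightarrow\Lim(z)$; and\\ $\Lim(z)\rightarrow\exists x\,(x\prec z)\wedge\forall x\prec z\,(x\din z)$.
\item[(E2)] $x\in y\leftrightarrow\exists r\prec y\,(r\din y\wedge r=x)$.
\item[(E3)] $\Lim(z)\wedge\vec y\prec z\rightarrow\exists s\prec z\,(\vec y\prec s\wedge\forall x\prec s\,(x\din s\leftrightarrow A^*(x,\vec y\,)))$, for $A\in\Delta_0$.
\item[(E4)] $\forall x\,(\forall y\prec x\,B(y)\rightarrow B(x))\rightarrow\forall x\,B(x)$, for all $\mathcal L$-formulae $B$.
\item[(E5)] $A^*(\vec y\,)\rightarrow\exists z\,(\Lim(z)\wedge\vec y\prec z\wedge A^{*z}(\vec y\,))$ for $A\in\Pi_{k_0}$, with $\Reg$ in place of $\Lim$ if $N\geq2$.
\item[(E6)] $\Reg(z)\wedge\vec y\prec z\wedge A^{*z}(\vec y\,)\rightarrow\exists w\prec z\,(\Lim(w)\wedge\vec y\prec w\wedge A^{*w}(\vec y\,))$, for $A\in\Pi_2$.
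\item[(E7)] $\exists z\,(\Reg(z)\wedge\vec y\prec z)$.
\end{description}
\end{lemma}
\begin{proof}
Each instance of (E1)--(E3) and (E7) follows from tautologies and decided literals by boundedly many rounds of $(\bigvee)$ and $(\bigwedge)$. The witness in (E1) is $\bar X$. For (E3) and (E7) let $\alpha:=\max(c_\theta,|\vec y\,|)+1$. The witnesses are $[\alpha,A,\vec y\,]$ and $\LL_\kappa$ with $\kappa:=\vartheta_M(\alpha,1)$. Their levels lie in $\HH_M(\kk(\vec y\,))$.

For (E4) let $C$ be the antecedent, with parameters $\vec p$. By induction on $|s|$ we have
\[\kk(\vec p,s)\vdash^{M\cdot2+\omega\cdot(|s|+1)}_{M,0}\neg C,B(s).\]
Indeed, the hypothesis and $(\bigwedge)$ give $\neg C,\forall y^{<|s|}B(y)$. Combine this with the tautology $\neg B(s),B(s)$ by $(\bigwedge)$, and apply $(\bigvee)$ to $\neg C$ with the witness $s$. A final $(\bigwedge)$, with label $M\cdot3$, gives $\neg C,\forall x\,B(x)$.

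For (E5) let $D$ be the consequent and $\beta:=\max(\kk(\vec y\,)\cup\{0\})$. Apply (Ref) at $M$ with $\mathsf M$, $\rho_0$, $\beta$, $\Delta:=\{A^*(\vec y\,)\}$ and $\Gamma:=\{\neg A^*(\vec y\,),D\}$. The first premise is a tautology. The premise for $\sigma$ follows from the tautology for $A^{*\sigma}(\vec y\,)$ with the witness $\LL_\sigma$. If $N\geq2$, then $\mathsf A\in\tp(\sigma)$, so $\Reg(\LL_\sigma)$ is true. All premises can be given the label $M\cdot2$.

For (E6) we may assume that $z$ is $\LL_\kappa$ with $\deg\kappa\geq2$ and $|\vec y\,|<\kappa$. Argue as for (E5), applying (Ref) at $\kappa$ with a family of degree $\geq2$ and its target $0$.
\end{proof}

\begin{theorem}\label{embed}
If $\R_N\vdash A$, then $A^*$ is derivable. If $B$ is $\Delta_0$ and $\R_N$ proves $\forall z\,(\Ad(z)\rightarrow\forall x\in z\,\exists u\in z\,B(x,u))$, then the formula
\[\Reg(z)\wedge x\prec z\rightarrow\exists u\prec z\,B^*(x,u)\]
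is derivable.
\end{theorem}
\begin{proof}
By Lemma \ref{logic} we may argue in first-order logic from (E1)--(E7).

\emph{Equality.} By (E2) and induction on $x$ we have $x=x$, and $r\din x$ implies $r\in x$. Symmetry is trivial. We prove that $x=y$ and $y=z$ imply $x=z$ by induction on $y$. Let $r\din x$. Then $r=r'$ for some $r'\din y$, and $r'=r''$ for some $r''\din z$. Since $r'\prec y$, the hypothesis gives $r=r''$, so $r\in z$. The other inclusion is symmetric. By (E2) it follows that $=$ is a congruence for $\in$. By induction on $A$, every $A^*$ respects $=$, and the translated bounded quantifiers have their usual meaning with respect to $\in$. So we have interpreted logic and Extensionality. Set Induction is immediate from (E4).

\emph{Limit stages.} Suppose $\Lim(z)$. Up to $=$, the elements of $z$ are exactly the $x\prec z$. Hence $z$ is transitive and nonempty, and $(A^z)^*$ is equivalent to $A^{*z}$ for parameters $\prec z$. Apply (E3) to the formulae $x=a\vee x=b$, $\exists y\in a\,(x\in y)$ and $x\in a\wedge A(x,\vec b\,)$. Any $x$ satisfying one of these equals something $\prec s$, by (E1) and (E2). So $z$ satisfies Pair, Union and $\Delta_0$-Separation. It is also a witness for Infinity in the form used in \cite{CR}, since it is nonempty and closed under singletons. By (E7), all four axioms hold in the universe.

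\emph{Collection and reflection.} To obtain $\Delta_0$-Collection, reflect $\forall x\exists y\,(x\in a\rightarrow A(x,y))$ by (E5). If $\Reg(z)$, then (E6) gives Infinity and $\Delta_0$-Collection in $z$ in the same way, so $z$ is admissible. The reflection axioms of $\R_N$ now follow from (E5) if $N\geq2$, and from (E7) if $N=1$. This proves the first claim. The second follows, because $\Reg(z)$ implies $\Ad^*(z)$.
\end{proof}

\section{A well ordering proof in $\R_N$}

We now show that $\R_N$ proves, for each fixed $n$, that $OT_n(\theta)$ is isomorphic to an ordinal for all $\theta$. In this section $\delta$ and $\nu$ are set-theoretic ordinals, and $\delta$ is \emph{admissible} if $L_\delta$ is. We say that $\delta$ is \emph{$\Pi_j$-reflecting on} a class $Z$ if every $\Pi_j$ sentence with parameters that is true in $L_\delta$ is true in $L_{\delta'}$ for some $\delta'\in Z\cap\delta$ with the parameters in $L_{\delta'}$. Blocks of like quantifiers are allowed here, so that $\Pi_j$ is closed under conjunction. We also allow $\delta=\infty$, with $L_\infty=L$. Recall that admissible ordinals are $\Pi_2$-reflecting on the class of all ordinals, that $\KP$ proves the same of $\infty$, and that admissibility is expressed by a $\Pi_3$ sentence \cite{RA}.

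\begin{lemma}\label{inner}
$\R_N$ proves that $\infty$ is $\Pi_N$-reflecting on the admissible ordinals. The same holds for the hierarchy $L_\delta(X)$, uniformly in $X$.
\end{lemma}
\begin{proof}
Provably in $\KP$, the relativisation of a $\Pi_N$ formula to $L(X)$ is equivalent to a formula of the shape allowed in the reflection axiom. Reflect it to an admissible set $z$ that contains $X$ and a stage containing the parameters. The $L(X)$ of $z$ is $L_\delta(X)$, where $\delta$ is the height of $z$, and this is admissible. The argument for $L$ is the same.
\end{proof}

\begin{lemma}\label{TI}
Let $W$ be a definable linearly ordered class with a definable order preserving map into the ordinals. For each $n$, $\KP$ proves transfinite induction along $\EE(W)$ up to and including $e_n$, for all formulae.
\end{lemma}
\begin{proof}
This is Gentzen's argument, as in \cite[Section 5]{CR}. The terms below $M$ embed into the ordinals by way of the $\varepsilon$-numbers, so Set Induction gives the case $n=0$. If a class $U$ is progressive, then so is the class $U'$ of all $b$ such that, for every $a$, if $U$ contains all terms below $a$ then it contains all terms below $a+\omega^b$. Finally $e_i\in U'$ implies that $U$ contains all terms $\leq e_{i+1}$.
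\end{proof}

Argue in $\R_N$, and fix $\theta$ and $n$. We enumerate nodes along the ordinals, entering each at a stage that really has the reflection properties recorded by its type.

\begin{definition}
By recursion on $\delta$ we define sets $P_\delta\subseteq S$ and a relation $\delta\Vdash d$ for finite sets $d$ of families. Let $P_0$ be the set of constants, and take unions at limits.
\begin{description}
\item[i)] $\delta\Vdash d$ holds if the following is true for every $F\in d$ of degree $j\geq2$: the ordinal $\delta$ is admissible and above $\theta$, and it is $\Pi_j$-reflecting on $\{\delta':\delta'\Vdash\tp(\rho)\}$ for each target $\rho\in P_\delta\cup\{0,1\}$ of $F$.
\item[ii)] $\delta$ \emph{reaches} a node $\tau$ if $K(\tau)\subseteq P_\delta$, no member of the path of $\tau$ is in $P_\delta$, and $P_\delta$ contains every elder sibling $s$ of a member of that path with $K(s)\subseteq P_\delta$.
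\item[iii)] Suppose that $\delta$ reaches a node $\tau$ with $\delta\Vdash\tp(\tau)$. Take the one nearest the root, and put $P_{\delta+1}:=P_\delta\cup\{\tau\}$ and $v(\tau):=\delta$. If there is no such node, put $P_{\delta+1}:=P_\delta$.
\end{description}
Let $W:=P_\infty:=\bigcup_\delta P_\delta$ and $v(M):=\infty$. Clause i) is also read with $\delta=\infty$, which counts as admissible.
\end{definition}

Clause iii) makes sense because any two nodes reached by $\delta$ lie on a common path. Otherwise a member of one path would be an elder sibling of a member of the other, and so would belong to $P_\delta$.

The definition is a $\Sigma$ recursion, so it is absolute for admissible $L_\delta$ with $\delta>\theta$. For such $\delta$, and for $F$ of degree $j\geq2$, the statement $\delta\Vdash\{F\}$ is uniformly $\Pi_{j+1}$ over $L_\delta$. To see this, express reflection by means of the $\Pi_j$ truth predicate; the conclusion of the reflection statement is $\Sigma_1$. Note that $\delta\Vdash\{\mathsf A\}$ holds for all admissible $\delta>\theta$. Hence $\infty\Vdash\tp(M)$, by Lemma \ref{inner} if $N\geq2$ and by $\Pi_2$-reflection if $N=1$.

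\begin{lemma}\label{increasing}
If $t\in W$ is a node, then $P_{v(t)}=\{s\in W:s<t\}$.
\end{lemma}
\begin{proof}
It suffices to show that $s\in P_{v(t)}$ implies $s<t$. This is clear if $s$ is a constant. For nodes we use main induction on $v(t)$ and side induction on $\delta:=v(s)$.

If some $r\in K(t)$ is not in $P_\delta$, then $\delta\leq v(r)<v(t)$. By the main hypothesis $s\leq r$, so $s<t$. Now suppose $K(t)\subseteq P_\delta$. If $t\lhd s$, then either $s$ is on the path of $t$, or some member of that path is an elder sibling of a member of the path of $s$. In the second case this member has its coefficients in $P_\delta$, so it lies in $P_\delta$ because $\delta$ reaches $s$. Both cases contradict the fact that $v(t)$ reaches $t$. Hence $s\lhd t$. Since $K(s)\subseteq P_\delta$, the side hypothesis gives $K(s)<t$, and so $s<t$.
\end{proof}

In particular Lemma \ref{TI} applies to $W$.

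\begin{lemma}\label{enter}
Let $\tau=\vartheta_\sigma(\gamma,\rho)$ be a node with $\sigma\in W\cup\{M\}$, $\gamma\in\EE(W)$ and $K(\tau)\subseteq W$. Then $\tau\in W$. If $k:=\deg\sigma\geq3$, then $v(\sigma)$ is $\Pi_k$-reflecting on $\{\delta':\delta'\Vdash\tp(\tau)\}$.
\end{lemma}
\begin{proof}
By Lemma \ref{TI} we may use main induction on $\gamma<e_n$ and side induction on $\rho$, both in $\EE(W)$, for all $\sigma$ at once. Put $\delta:=v(\sigma)$. Then $\delta\Vdash\tp(\sigma)$, so $\delta$ is admissible. By Lemma \ref{increasing}, $P_\delta$ consists of the members of $W$ below $\sigma$. In particular $K(\tau)\subseteq P_\delta$.

\smallskip\noindent Step 1. \emph{The induction hypothesis applies to every elder sibling $\tau'=\vartheta_\sigma(\gamma',\rho')$ of $\tau$ with $K(\tau')\subseteq W$. Hence every such $\tau'$ is in $P_\delta$.}

We have to check that $\gamma'\in\EE(W)$. We show by induction on its build-up that each $s$ met in the computation of $K_\sigma(\gamma')$ is in $W$. If $s<\sigma$, then $s\in K(\tau')$. Otherwise $\sigma$ is a node and $s=\vartheta_\pi(\xi,\rho'')\geq\sigma$. Then $\xi\in\Arg_\sigma(\gamma')$, so $\xi<\gamma'\leq\gamma$ by Definition \ref{ot}iv). The inner hypothesis and Lemma \ref{order}iii) give $\pi\in W\cup\{M\}$, $\xi\in\EE(W)$ and $K(s)\subseteq W$. So $s\in W$ by the main hypothesis.

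\smallskip\noindent Step 2. \emph{The case where $N=1$, $\sigma=M$ and $\gamma<M$.}

Here $k=2$, and the only family of degree $\geq2$ in $\tp(\tau)$ is $\mathsf A$. By Step 1, every member of the set of elder siblings whose coefficients lie in a given $P_\nu$ is in $W$. Choose $\nu$ with $E(\gamma)\subseteq P_\nu$. An elder sibling has an argument below $\gamma$, so if its coefficients are in $W$, they are in $P_\nu$ by Lemma \ref{increasing}. By $\Sigma$-Collection and Lemma \ref{inner} there is an admissible $\delta'>\nu,\theta$ such that all these siblings are in $P_{\delta'}$. If $\tau\notin P_{\delta'}$, then $\delta'$ reaches $\tau$ and $v(\tau)=\delta'$. So $\tau\in W$.

\smallskip\noindent Step 3. \emph{In all other cases $\delta$ is $\Pi_k$-reflecting on $\{\delta':\delta'\Vdash\tp(\tau)\}$.}

Now $\rho\in P_\delta\cup\{0,1\}$ is a target of a family of degree $k$ in $\tp(\sigma)$. So $\delta$ is $\Pi_k$-reflecting on $\{\delta':\delta'\Vdash\tp(\rho)\}$. If $k=2$ this suffices, as the other families in $\tp(\tau)$ have degree $1$. Let $k\geq3$. By Step 1, $\delta$ is $\Pi_k$-reflecting on $\{\delta':\delta'\Vdash\tp(\tau')\}$ for every elder sibling $\tau'\in P_\delta$. Thus $\delta\Vdash\{[\tau]\}$, and we also have $\delta\Vdash\low(\sigma)$. All these families have degree at most $k-1$. Hence these facts, together with admissibility, are expressed over $L_\delta$ by a $\Pi_k$ sentence. Reflect it along with any given $\Pi_k$ sentence to some $\delta'$ with $\delta'\Vdash\tp(\rho)$. Then $\delta'\Vdash\tp(\tau)$.

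\smallskip\noindent Step 4. \emph{In these cases too, $\tau\in W$.}

Suppose not. Then $\delta$ reaches $\tau$, by Step 1 and because $\delta$ reaches $\sigma$ if $\sigma$ is a node. By $\Sigma$-Collection in $L_\delta$, the following holds there:
\begin{quote}
for each $\nu$ there is a $\nu'>\nu$ such that $P_{\nu'}$ includes $K(\tau)$ and contains every elder sibling of a member of the path of $\tau$ whose coefficients lie in $P_\nu$.
\end{quote}
We write this as a $\Pi_2$ sentence, using the $\Sigma_1$ definition of $\nu\mapsto P_\nu$ and the notation system as a parameter. By Step 3 it holds in some $L_{\delta'}$ with $\delta'<\delta$ and $\delta'\Vdash\tp(\tau)$. Since $\Sigma_1$ statements persist upwards and $P_{\delta'}\subseteq P_\delta$, the ordinal $\delta'$ is a limit that reaches $\tau$. So some member of the path of $\tau$ lies in $P_{\delta'+1}\subseteq P_\delta$. This contradicts the fact that $\delta$ reaches $\tau$.
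\end{proof}

\begin{theorem}\label{WO}
For each $n$, $\R_N$ proves that $OT_n(\theta)$ is isomorphic to an ordinal for every ordinal $\theta$.
\end{theorem}
\begin{proof}
By Lemma \ref{enter} and induction on the build-up of nodes, $W=S$. Since $S$ is a set, $\Sigma$-Collection gives $S=P_\nu$ for some $\nu$. By Lemma \ref{increasing}, $S$ embeds into an ordinal. So does $\EE(S)$, and both are therefore isomorphic to ordinals.
\end{proof}

\section{The provably set-recursive functions of $\R_N$}

Let $\Psi_n(\theta)$ be the order type of $\{t\in OT_n(\theta):t<\Omega\}$, and put
\[G_n(X):=L_{\Psi_n(\rank X)}(X).\]
Both functions depend on $N$. We extend $\Psi_n$ to all sets by way of the rank.

\begin{lemma}\label{sound}
Let $\tau<\Omega$ be a node and let $B$ be $\Delta_0$. If $\emptyset\vdash^a_{\gamma,\tau+1}\exists u^{<\tau}B^*(\bar X,u)$, then $B(X,u)$ holds for some $u\in G_n(X)$.
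\end{lemma}
\begin{proof}
By recursion on the rank, call a disjunctive sentence true if some constituent is true, and a conjunctive one true if all are. By Lemma \ref{types}ii) the derivation does not use (Ref). The other rules preserve truth, so the end sentence is true.

For a level $\alpha>c_\theta$ let $\alpha^\circ$ be the order type of the open interval $(c_\theta,\alpha)$. Put $\val(\bar u):=u$ and $\val(\LL_\alpha):=L_{\alpha^\circ}(X)$. Let $\val([\alpha,A,\vec s\,])$ be the subset of $L_{\alpha^\circ}(X)$ defined over it by $A$ with the parameters $\val(\vec s\,)$. The values of the set terms of level below $\alpha$ are exactly the members of $L_{\alpha^\circ}(X)$. By induction on $\alpha$, such set terms satisfy:
\begin{itemize}
\item[(a)] $\val(t)=\{\val(r):r\din t\text{ is true}\}$;
\item[(b)] $s\in t$ is true if and only if $\val(s)\in\val(t)$;
\item[(c)] $A^{*\alpha}(\vec s\,)$ is true if and only if $L_{\alpha^\circ}(X)\models A(\val(\vec s\,))$.
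\end{itemize}
Here (a) follows from (c) for $|t|$, (b) follows from (a) by induction on the rank, and (c) follows by induction on $A$. Now apply (c) with $\alpha=\tau$, noting that $\tau^\circ\leq\Psi_n(\theta)$.
\end{proof}

\begin{theorem}\label{main}
Let $N\geq1$. The following are equivalent for a set function $f$.
\begin{description}
\item[i)] $f$ is provably set-recursive in $\R_N$.
\item[ii)] There are an $n$ and a formula $C$ such that $f(X)=\{y\in G_n(X):G_n(X)\models C(X,y)\}$ for all $X$.
\item[iii)] $f$ is primitive recursive in $\omega$ and $\Psi_n$ for some $n$.
\end{description}
From proofs witnessing i) we can compute an $n$ such that $f(X)\in G_n(X)$ for all $X$. Each $G_n$ is provably set-recursive in $\R_N$.
\end{theorem}
\begin{proof}
Assume i), let $\exists w\,A_0(x,y,w)$ be the $\Sigma_1$ definition of $f$, and put
\[B(x,u):=\exists y\in u\,\exists w\in u\,A_0(x,y,w).\]
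Apply Theorem \ref{embed} with $z:=\LL_\Omega$ and $x:=\bar X$, and note that $\Omega\in\HH_M(\emptyset)$. After a cut that removes the true antecedent, we have an $m$, independent of $X$ and $n$, with
\[\emptyset\vdash^{\omega^{M+m}}_{M,\,M+m}D,\qquad\text{where }D:=\exists u^{<\Omega}B^*(\bar X,u).\]
By Lemma \ref{basic}v) we get $\emptyset\vdash^a_{M,M+1}D$, where $a$ is a tower of omegas topped by $M+m$. Choose $n$ with $M^2+\omega\cdot(a+1)<e_{n-1}$. Each index below is then a natural sum of terms below the additive principal number $e_n$, so the size conditions of section 3 are met.

Since $D\in\Sigma_0(M)$, Corollary \ref{stepcor} at $M$ gives
\[\emptyset\vdash^{\sigma+\omega\cdot(a+1)}_{\gamma_1,\,\sigma+1}D\]
for a node $\sigma$. Theorem \ref{collapse} with $\nu:=\Omega+1$ gives $\emptyset\vdash^b_{\gamma_2,\Omega+1}D$ for a level $b$. Since $D\in\Sigma_1(\Omega)$, Corollary \ref{stepcor} at $\Omega$ gives a node $\tau<\Omega$ with
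\[\emptyset\vdash^{\tau+\omega\cdot(b+1)}_{\gamma_3,\,\tau+1}\exists u^{<\tau}B^*(\bar X,u).\]
By Lemma \ref{sound}, $f(X)$ and a witness $w$ for it lie in the transitive set $G_n(X)$. This proves the bound. It also proves ii), with $C(x,v):=\exists y\exists w\,(A_0(x,y,w)\wedge v\in y)$.

Statement ii) implies iii) because the rank, the hierarchy $L_\alpha(X)$ and satisfaction are primitive recursive in $\omega$.

Finally assume iii), and argue in $\R_N$. By Theorem \ref{WO}, $\Psi_n$ is total. Let $z$ be admissible and $\theta\in z$. Then $OT_n(\theta)\in z$ by Lemma \ref{order}i). By induction along this well order, using $\Sigma$-Collection in $z$, the isomorphism of each initial segment with an ordinal lies in $z$. So $\Psi_n$ is provably set-recursive. Now $\KP$ proves that functions primitive recursive in $\omega$ and a total $\Sigma_1$ function are total and $\Sigma_1$. This proof applies both in the universe and in each admissible set. Hence i) holds. In particular it holds for $G_n$.
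\end{proof}

The terms below $\Omega$ depend on the constants only through their relative order. Hence $\Psi_n$ is given by a primitive recursive dilator in the sense of Girard \cite{girard}.

\begin{cor}
\begin{description}
\item[i)] If $\R_N$ proves that a primitive recursive functor $D$ is a dilator, then there is an $n$ such that $D(\theta)$ has order type below $\Psi_n(\theta)$ for every ordinal $\theta$.
\item[ii)] $\R_N$ is conservative for $\Pi_1$ sentences over $\KP$ together with the statements, one for each $n$, that every $OT_n(\theta)$ is isomorphic to an ordinal.
\end{description}
\end{cor}
\begin{proof}
i) In $\KPi$ every well order is isomorphic to an ordinal. So the order type of $D(\theta)$ is a provably set-recursive function of $\theta$, by the argument given for $\Psi_n$. It therefore lies in $G_n(\theta)$ for a fixed $n$. The ordinals in $G_n(\theta)$ are below $\theta+1+\Psi_n(\theta)$, which equals $\Psi_n(\theta)$ since this is an $\varepsilon$-number above $\theta$.

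ii) Once $OT_n(\theta)$ is identified with an ordinal, the derivability relation of $\RS$ is a set defined by $\Sigma$ recursion. Section 3, the embedding of a fixed finite proof, and Lemma \ref{sound} then use only recursion and induction along ordinals, and so go through in $\KP$. If $\R_N\vdash\forall x\,B(x)$ with $B\in\Delta_0$, run the proof of Theorem \ref{main} with $u$ as a dummy variable to conclude $B(X)$.
\end{proof}

\section{The provably total set functions of $\R_N$ and of $\Pi_m$-Collection}

We turn to arbitrary provably total functions. Let $\C_m$ be $\KPi$ with $\Pi_m$-Collection. Thus $\C_0$ is $\R_1$, and for $m\geq1$ it is $\KP$ with $\Pi_m$-Collection. In this section $\T$ is either $\R_N$ with $N\geq2$, in which case we put $k:=N$ and $m:=0$, or $\C_m$, in which case we put $k:=2$.

Given $X$, we now write $L_\delta$ for $L_\delta(X)$, and understand admissibility and reflection accordingly. Let $\delta'\sqsubset\delta$ mean that $\delta'<\delta$ and $L_{\delta'}$ is a $\Sigma_m$-elementary substructure of $L_\delta$. For $\T=\R_N$ we call $\delta$ \emph{basic} if it is admissible. For $\T=\C_m$ we call it basic if it is a limit of admissible ordinals $\delta'\sqsubset\delta$. We use the notations $\EE(\mathcal E)$, where $\mathcal E$ is the class of all $\varepsilon$-numbers, and identify those below $M$ with ordinals.

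\begin{definition}
By recursion on $\delta$, put $\delta\in\Mh_X(\xi)$ if $\delta$ is basic, $E(\xi)<\delta$, and the following holds for all $\eta<\xi$ with $E(\eta)<\delta$. The set $\{\delta'\in\Mh_X(\eta):\delta'\sqsubset\delta\}$ is unbounded in $\delta$, and if $k\geq3$ then $\delta$ is $\Pi_{k-1}$-reflecting on it. Let
\[\chi_X(\xi):=\min\Mh_X(\xi),\qquad H_n(X):=L_{\chi_X(e_n)}(X).\]
\end{definition}

The relation $\delta\in\Mh_X(\xi)$ is $\Delta_1$ and absolute for admissible sets containing $X$. If it holds, and if $\eta<\xi$ and $E(\eta)<\delta$, then $\delta\in\Mh_X(\eta)$. The function $\chi_X$ is a collapsing function acting on set-theoretic ordinals, of the kind called for in \cite[Section 10]{CR}.

\begin{lemma}\label{Hn}
Each $H_n$ is provably total in $\T$.
\end{lemma}
\begin{proof}
We use induction on $\xi\leq e_n$, which is available by Lemma \ref{TI}.

For $\T=\R_N$ we show that $\infty$ is $\Pi_N$-reflecting on $\Mh_X(\xi)$. By the hypothesis, $L(X)$ satisfies the $\Pi_N$ sentence saying that, for each $\eta<\xi$, the class $\Mh_X(\eta)$ is unbounded and, if $N\geq3$, the universe is $\Pi_{N-1}$-reflecting on it. By Lemma \ref{inner} we can reflect this, together with any given $\Pi_N$ sentence, to an admissible ordinal. That ordinal is in $\Mh_X(\xi)$.

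For $\T=\C_m$, recall that $\Pi_m$-Collection yields collection and recursion for $\Sigma_{m+1}$ formulae. Let $Z$ be the class of $\delta$ such that $L_\delta$ is $\Sigma_m$-elementary in $L(X)$. It is closed, and $\Pi_m$ if $m\geq1$. Its admissible members are unbounded. For $m=0$ this is Lemma \ref{inner}. For $m\geq1$, apply $\Pi_m$-Collection to ``$y$ is a witness or there is none''. This gives, for each $\alpha$, a least $\beta>\alpha$ such that every $\Sigma_m$ sentence with parameters in $L_\alpha$ that is true in $L(X)$ has a witness in $L_\beta$. Iterating this $\Sigma_{m+1}$ function $\omega$ times produces a member of $Z$. It is admissible because it is $\Sigma_1$-elementary in $L(X)$.

We now show that $\Mh_X(\xi)\cap Z$ is unbounded. Let $g(\alpha)$ be the least $\beta\in Z$ such that the interval $(\alpha,\beta)$ contains an admissible member of $Z$, and a member of $\Mh_X(\eta)\cap Z$ for each $\eta<\xi$ with $E(\eta)<\alpha$. This exists by the hypothesis and $\Sigma_{m+1}$-Collection. The function $g$ is $\Sigma_{m+1}$, since below $\beta\in Z$ membership in $Z$ is the $\Delta_1$ condition $\delta'\sqsubset\beta$. Starting above $E(\xi)$, the supremum of $\omega$ iterates of $g$ lies in $\Mh_X(\xi)\cap Z$.
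\end{proof}

The next proof follows Arai's \cite{conserv}, which in turn goes back to \cite{ref}.

\begin{lemma}\label{top}
Suppose $\T\vdash\forall x\exists y\,B(x,y)$ with $B\in\Delta_0$. Then we can compute an $n$ such that $L_\delta(X)\models\forall x\exists y\,B(x,y)$ for all $X$ and all $\delta\in\Mh_X(e_n)$.
\end{lemma}
\begin{proof}
Fix $X$ and a basic $\delta$. Let $\mathcal D$ be the closure of the $\Sigma_m$ formulae under connectives and bounded quantifiers. These formulae are absolute between $L_\tau$ and $L_\delta$ for $\tau\sqsubset\delta$. Add a predicate $P_A$ for each $A\in\mathcal D$, interpreted by $A$.

\emph{The calculus.} Sentences now have parameters in $L_\delta$, and $\kk(A)$ is the set of parameters of $A$. Literals are decided by their truth in $L_\delta$. Quantifiers are disjunctions or conjunctions over all $s\in L_\delta$, with $\kk(s):=\{s\}$, and bounded quantifiers are abbreviations. The rank of a sentence is its number of connectives and quantifiers. The classes $\Sigma_j'$ and $\Pi_j'$ are generated from the literals as $\Sigma_j(\pi)$ and $\Pi_j(\pi)$ were generated from $\Sigma_0(\pi)$. Labels are the notations $a$ with $E(a)<\delta$.

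For finite $\Theta\subseteq L_\delta$ let $\tau(\Theta)$ be the least basic $\tau\sqsubseteq\delta$ with $\Theta\subseteq L_\tau$. Let $\HH(\Theta)$ consist of the members of $L_{\tau(\Theta)}$ and the labels $a$ with $E(a)<\tau(\Theta)$. Define $\Theta\vdash^a\Gamma$ with this operator, by $(\bigvee)$, $(\bigwedge)$, (Cut) and the following rule, in which $a_0<a$.
\begin{description}
\item[(Ref$'$)] For some $A\in\Pi_k'$ we have $\Theta\vdash^{a_0}\Gamma,A$, and $\Theta\cup\{L_\tau\}\vdash^{a_0}\Gamma$ for every basic $\tau\sqsubset\delta$ with $\kk(A)\subseteq L_\tau$ and $L_\tau\models A$.
\end{description}
This rule has no principal formula. So Lemmas \ref{basic} and \ref{logic} hold with the same proofs, the cut ranks now being finite.

\emph{The embedding.} A sentence of $\mathcal D$ that is true in $L_\delta$ has a cut-free derivation with a finite label depending only on its form. The witnesses needed can be found in $L_{\tau(\Theta)}$, which is transitive and $\Sigma_m$-elementary. This gives the equivalences $P_A\leftrightarrow A$, and the instances of Extensionality for atomic formulae, from which the others follow. Witnesses for Pair, Union, $\Delta_0$-Separation and Infinity also lie in $L_{\tau(\Theta)}$. If $\T=\C_m$, so do admissible sets containing the parameters. Set Induction is derived like (E4), with the rank of $s$ in place of $|s|$.

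For a reflection or collection axiom, write the antecedent as a $\Pi_k'$ sentence $A$, using a predicate $P_{A_0}$ for its matrix. Apply (Ref$'$) to the sequent consisting of $\neg A$ and the consequent. The first premise is a tautology. In the premise for $\tau$ use the witness $L_\tau$, which turns the consequent into a true sentence of $\mathcal D$.

After eliminating cuts we obtain a label $a$ with $E(a)=\emptyset$, depending only on the finite proof, such that $\{s\}\vdash^a\exists y\,P_B(s,y)$ without cuts for all $s\in L_\delta$. Choose $n$ with $a<e_n$. If $\delta\in\Mh_X(e_n)$, the lemma follows from the next claim with $\tau=\delta$.

\smallskip\noindent\emph{Claim.} Suppose that $\Theta\vdash^a\Gamma$ without cuts and $\Gamma\subseteq\Sigma_{k-1}'$. If $\tau\sqsubseteq\delta$, $\tau\in\Mh_X(a)$ and $\Theta\subseteq L_\tau$, then $L_\tau\models\bigvee\Gamma$.

\smallskip
We use induction on $a$. Since $\tau$ is basic, $\tau(\Theta')\leq\tau$ whenever $\Theta'\subseteq L_\tau$. So the witnesses chosen under such parameters lie in $L_\tau$, and $\tau\in\Mh_X(a')$ for the corresponding labels $a'<a$. This settles $(\bigvee)$ and $(\bigwedge)$.

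For (Ref$'$), suppose that all sentences of $\Gamma$ are false in $L_\tau$. As $\tau\in\Mh_X(a)$, there is a $\tau'\sqsubset\tau$ in $\Mh_X(a_0)$ such that $\Theta\subseteq L_{\tau'}$ and they are all false in $L_{\tau'}$. For $k\geq3$ this uses $\Pi_{k-1}$-reflection, and for $k=2$ it uses the downward persistence of $\Pi_1'$ sentences. Apply the hypothesis at $\tau'$ to the first premise, after inverting it if $A\notin\Sigma_{k-1}'$. This gives $L_{\tau'}\models A$. Hence $\Theta\cup\{L_{\tau'}\}\vdash^{a_0}\Gamma$ is among the premises. The hypothesis at $\tau$ now gives $L_\tau\models\bigvee\Gamma$, a contradiction.
\end{proof}

\begin{theorem}\label{main2}
Let $\T$ be one of the theories $\R_N$ with $N\geq1$ or $\C_m$ with $m\geq0$. A set function $f$ is provably total in $\T$ if and only if it is primitive recursive in $\omega$ and $H_n$ for some $n$. From a proof of totality we can compute an $n$ such that $f(X)\in H_n(X)$ for all $X$.
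\end{theorem}
\begin{proof}
Let $f$ be provably total, and define $B$ as in the proof of Theorem \ref{main}. By Lemma \ref{top}, $f(X)$ and a witness for it lie in $H_n(X)$. As before, $f(X)$ is then uniformly definable over $H_n(X)$, so $f$ is primitive recursive in $\omega$ and $H_n$. The converse follows from Lemma \ref{Hn} and $\Sigma$ recursion.
\end{proof}

\section{The provably total set functions of other theories}

A proof uses only finitely many axioms. Hence Theorem \ref{main} also classifies the provably set-recursive functions of $\KP$ with full first-order reflection, once $N$ is allowed to vary. In the same way Theorem \ref{main2} covers $\KP$ with full Collection, that is, $\mathbf{ZF}$ formulated with Collection and without Power Set.

We have not obtained explicit notation systems for the provably set-recursive functions of $\C_m$ with $m\geq1$, or of the theories of stability analysed in \cite{stab}. There a reflection step has to move terms lying above the reflecting ordinal, and Lemma \ref{step} does not do this.

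\end{document}
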